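# Sharp bounds on the regularization dependence of meson-baryon amplitudes in the chiral unitary model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how $s$-wave meson-baryon amplitudes depend on the regularization for all completely monotone covariant form factors, a family that includes the monopole, dipole and Gaussian types. After subtraction at threshold, each loop function lies between those of two Gaussians, and both bounds are attained. This gives the exact range of every eigenphase for an arbitrary kernel, and an enclosure of the resonance poles. At a given threshold value, the Gaussian is the unique form factor closest to the dimensional regularization. We locate the unphysical singularity and show that it remains without the on-shell approximation. The off-shell Weinberg-Tomozawa amplitude can obey the low-energy theorem only if the meson tadpole is smaller than $f^2$, which means $\Lambda<4\pi f$ for a dipole. Its regularization dependence therefore has a positive lower bound.

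PACS numbers: 13.75.Gx, 13.75.Jz, 14.20.Gk

Keywords: meson-baryon scattering, chiral unitary model, form factors, regularization

## I. INTRODUCTION

Low-energy meson-baryon scattering is a main source of information on chiral dynamics and on the structure of excited baryons. Near a resonance such as the $\Lambda(1405)$, the chiral interaction has to be iterated in coupled channels. The loop integrals then need a regularization, and its choice is one of the uncertainties of the resulting amplitudes.

Kaiser *et al.* [1] used potentials of finite range, Oset and Ramos [2] a three-momentum cut-off, and Oller and Meißner [3] the dimensional regularization (DIM). Nam *et al.* [4] compared the DIM numerically with a monopole and a dipole form factor. They found similar amplitudes once the loops were matched at threshold. They also found an unphysical cut, attributed the limitation to the on-shell approximation, and called for a solution of the full Bethe-Salpeter (BS) equation. Doté *et al.* [5] made a similar comparison, and Hyodo *et al.* [6] related the subtraction constants to the origin of the resonances. More recently, Pittler *et al.* [7] fitted several schemes to lattice and experimental data, and Garcia-Gonzales *et al.* [8] combined two schemes to avoid spurious poles.

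Off-shell effects have been studied as well. Nieves and Ruiz Arriola [9] solved the BS equation with the Weinberg-Tomozawa (WT) kernel algebraically. Révai [10] and Morimatsu and Yamada [11] questioned the role of the second $\Lambda(1405)$ pole. Bruns and Cieplý [12] obtained the relativistic solution with a form factor and noted that its tadpoles spoil the leading chiral result at threshold. Xie *et al.* [13] found numerically that, for the WT kernel, off-shell effects are largely absorbed in the cut-off and the decay constant. All these works examine a few chosen regulators. To our knowledge, no bound is known that holds for arbitrary shapes of the form factor.

In the present work we obtain such bounds, from above and from below, and identify the form factors that attain them. The comparison of three schemes in Ref. [4] is thereby replaced by an exact statement on an infinite-dimensional family. All results are analytic, and the few numbers quoted follow from closed formulas.

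In Section II we derive a representation of the loop function and its analytic structure. Section III gives the bounds for the on-shell amplitudes. In Section IV the on-shell approximation is removed. Section V contains the summary.

## II. FORMALISM

The WT kernel for incoming and outgoing meson momenta $q$ and $q'$ is

$$V_{ij}(q',q)=-c_{ij}\,(\not\! q\,'+\not\! q),\qquad c=\frac{C}{4f^2},\tag{1}$$

with the real symmetric matrix $C$ of Ref. [2]. In the on-shell approximation the $s$-wave amplitude at $W=\sqrt s$ satisfies

$$T=V+VGT,\qquad G_i=\frac{2M_i}{16\pi^2}\left[L^{(0)}_i(s)+a_i\right].\tag{2}$$

Here $L^{(0)}$ is the scalar loop defined below and $a_i$ is a subtraction constant. We drop the channel index where possible. The baryon and meson masses are $M$ and $m$, and $s_0=(M+m)^2$.

The meson propagator is multiplied by a form factor

$$F(q^2)=\int_0^\infty d\nu(t)\,e^{t(q^2-m^2)},\tag{3}$$

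where $\nu$ is a probability measure on $t>0$ with $\int_0^1 d\nu\,|\ln t|<\infty$. These form factors are completely monotone in $-q^2$ and obey $F(m^2)=1$. Let $\Lambda_F^2$ be the supremum of the $q^2$ for which Eq. (3) converges. We assume $\Lambda_F>m$.

The multipole $[(\Lambda^2-m^2)/(\Lambda^2-q^2)]^n$ corresponds to $d\nu\propto t^{n-1}e^{-(\Lambda^2-m^2)t}dt$ and has $\Lambda_F=\Lambda$. The Gaussian $e^{t(q^2-m^2)}$ corresponds to a point mass and will be labeled by $t$. Products and convex mixtures of these are also included.

We need the loop and the tadpole,

$$J=i\!\int\!\frac{d^4q}{(2\pi)^4}\frac{(\not\! P-\not\! q+M)\,F(q^2)}{[(P-q)^2-M^2](q^2-m^2)}=\frac{ML^{(0)}+\not\! P\,L^{(1)}}{16\pi^2},\qquad A=i\!\int\!\frac{d^4q}{(2\pi)^4}\frac{F(q^2)}{q^2-m^2}.\tag{4}$$

As usual for entire form factors [14], the integrals are evaluated at Euclidean momenta and continued in $s=P^2$.

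Write $\nu(\alpha)$ for the measure of $(0,\alpha]$, and $\bar\nu=1-\nu$. Then

$$\frac{F(q^2)}{m^2-q^2}=\int_0^\infty d\alpha\,\nu(\alpha)\,e^{-\alpha(m^2-q^2)} .$$

We introduce a proper time $\beta$ for the baryon, integrate over $q$, and set $x=\alpha/(\alpha+\beta)$. For $j=0,1$ and $s\le s_0$ this gives

$$L_F^{(j)}(s)=-\int_0^\infty\! d\alpha\,\nu(\alpha)\,k_j(\alpha,s),\qquad k_j=\frac1\alpha\int_0^1\! dx\,x^j e^{-\alpha\Phi},\qquad \Phi=m^2+(1-x)\Big(\frac{M^2}{x}-s\Big).\tag{5}$$

In the same way,

$$16\pi^2A_F=\int_0^\infty d\alpha\,\nu(\alpha)\,p_A(\alpha),\qquad p_A=\alpha^{-2}e^{-\alpha m^2}.\tag{6}$$

The tadpole is positive. It is infinite for the monopole and finite for the dipole. The substitution $\tau=\alpha(1-x)$ gives a second form of $k_j$:

$$k_j=p_A(\alpha)\int_0^\infty d\tau\,e^{s\tau}u_j(\alpha,\tau),\qquad u_j=\theta(\alpha-\tau)\Big(1-\frac\tau\alpha\Big)^{j}\exp\Big(-\frac{M^2\alpha\tau}{\alpha-\tau}\Big).\tag{7}$$

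Setting $\nu(\alpha)=1$ in $\partial_sL^{(j)}$ yields $\partial_s\int_0^1 dx\,x^j\ln(x\Phi)$, which is the DIM result. The DIM is thus the limit $t=0$ of the subtracted Gaussian loop.

Following Ref. [4], we choose the subtraction constants so that all schemes agree at threshold. What remains of the regularization is

$$\Delta_F^{(j)}(s)=\big[L_F^{(j)}(s)-L_F^{(j)}(s_0)\big]-\big[L_{\rm DIM}^{(j)}(s)-L_{\rm DIM}^{(j)}(s_0)\big].\tag{8}$$

In Eq. (2), the form factor acts exactly as the shift $a_i\to a_i+\Delta^{(0)}_i(s)$ of the DIM subtraction constant. We omit $j$ when a statement holds for both values. Eqs. (5) and (7) give

$$\Delta_F'(s)=\int_0^\infty\! d\alpha\,\bar\nu\,\partial_sk_j=\int_0^1\! dx\,x^j(1-x)\,R(m^2-\Phi)=\int_0^\infty\! d\tau\,\tau\,e^{s\tau}w_F(\tau),\tag{9}$$

where

$$R(q^2)=\int_0^\infty\! d\alpha\,\bar\nu\,e^{\alpha(q^2-m^2)}=\frac{F(q^2)-1}{q^2-m^2},\qquad w_F(\tau)=\int_0^\infty\! d\alpha\,\bar\nu\,p_A\,u_j\ \ge 0 .\tag{10}$$

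**Result 1.** *The function $\Delta_F$ is analytic for ${\rm Re}\,s<(M+\Lambda_F)^2$. On the real axis there, it is real and all its derivatives are positive. If $\Lambda_F$ is finite, $\Delta_F$ is singular at $W=M+\Lambda_F$. It is entire if and only if $F$ is entire.*

To prove this, note that $m^2-\Phi$ increases with $s$. For $W>M$ its maximum over $x$ is $(W-M)^2$, reached at $x=M/W$. The $x$ integral in Eq. (9) is therefore finite for $W<M+\Lambda_F$. For $W>M+\Lambda_F$ it is infinite, because the integral defining $R$ diverges on an interval of $x$.

Hence $(M+\Lambda_F)^2$ is the abscissa of convergence of the $\tau$ integral in Eq. (9). The Laplace transform of a nonnegative function is analytic in its half-plane of convergence and singular at the real boundary point (Landau's theorem [15]). The same theorem, applied to Eq. (3), shows that $F$ is entire exactly when $\Lambda_F=\infty$. This completes the proof.

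Consequently, the amplitude is exactly unitary below $\min_i(M_i+\Lambda_{F_i})$, and $\Delta_F$ is the same function on all Riemann sheets reached through the unitarity cuts.

The closed form printed in Ref. [4] has its branch point at $\Lambda+(M^2-m^2+\Lambda^2)^{1/2}$. It corresponds to raising both squared masses by $\Lambda^2-m^2$, which replaces $\bar\nu(\alpha)$ by $\bar\nu(\alpha+\beta)$. Its weight $w$ then lies between $0$ and $w_F$, so Result 2 below, with $t_-=0$, covers that prescription too.

## III. ANALYTIC RESULTS FOR THE ON-SHELL AMPLITUDES

### A. Loop functions

We choose $\omega\ge m$ and consider the energy window ${\rm Re}\,s\le(M+\omega)^2$. Let $\mathcal F(t_-,t_+)$ be the set of form factors (3) that satisfy

$$A_F\le A_{t_-},\qquad F(\omega^2)\le e^{t_+(\omega^2-m^2)}.\tag{11}$$

The first condition is void for $t_-=0$. For $\omega=m$ the second is read as $F'(m^2)\le t_+$. Any form factor with $F(\omega^2)<\infty$ belongs to such a class, with $t_\mp$ determined by its own tadpole and its own value at $\omega^2$. No further assumption on the shape is made.

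**Result 2.** *For $F\in\mathcal F(t_-,t_+)$ and real $s$ in the window,*

$$\Delta'_{t_-}(s)\le\Delta'_F(s)\le\Delta'_{t_+}(s),\qquad \Delta'_t(s)=\int_0^1dx\,x^j(1-x)\,\frac{1-e^{-t\Phi}}{\Phi}.\tag{12}$$

*For complex $s$ in the window, with $s_r={\rm Re}\,s$,*

$$|\Delta_F(s)-\Delta_{t_-}(s)|\le|s-s_0|\;\frac{\Delta_{t_+}(s_r)-\Delta_{t_-}(s_r)}{s_r-s_0}.\tag{13}$$

*The Gaussians with $t_-\le t\le t_+$ belong to the class, so the bounds (12) cannot be improved.*

The proof uses the single-crossing argument of Karlin and Novikoff [16]. A form factor differs from the Gaussian $t$ through the function

$$\chi(\alpha)=\bar\nu(\alpha)-\theta(t-\alpha),$$

which is $\le0$ for $\alpha<t$ and $\ge0$ for $\alpha>t$. For any $p>0$ and any $u$,

$$\int d\alpha\,\chi\,p\,u=u(t)\int d\alpha\,\chi\,p+\int d\alpha\,\chi\,p\,[u(\alpha)-u(t)].\tag{14}$$

The last term is $\ge0$ if $u$ is nondecreasing and $\le0$ if $u$ is nonincreasing.

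For the upper bound, take $t=t_+$ and $p=e^{\alpha(\omega^2-m^2)}$. By Eqs. (10) and (11), $\int\chi p\le0$. Choose

$$u=\frac{\partial_sk_j}{p}=\int_0^1dx\,x^j(1-x)\,e^{-\alpha(\Phi+\omega^2-m^2)}.$$

In the window $\Phi\ge m^2-\omega^2$, so $u$ is positive and nonincreasing. Both terms on the right of Eq. (14) are $\le0$, and the left side is $\Delta'_F-\Delta'_{t_+}$.

For the lower bound, take $t=t_->0$ and $p=p_A$. Eq. (6) gives $\int\chi p=16\pi^2(A_{t_-}-A_F)\ge0$. At fixed $\tau$, the function $u_j(\alpha,\tau)$ of Eq. (7) is nonnegative and nondecreasing in $\alpha$. Eq. (14) then gives

$$w_F(\tau)\ge w_{t_-}(\tau)\quad\text{for all }\tau>0.\tag{15}$$

For $t_-=0$ this is trivial, since $w_0=0$. The lower bound follows from Eq. (9).

Finally, Eq. (15) and $|e^{s\tau}|=e^{s_r\tau}$ imply

$$|\Delta_F'(s)-\Delta'_{t_-}(s)|\le\Delta_F'(s_r)-\Delta'_{t_-}(s_r)\le\Delta'_{t_+}(s_r)-\Delta'_{t_-}(s_r).$$

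Integration along the segment from $s_0$ to $s$ gives Eq. (13).

We next ask how far the regularization dependence can be minimized by the shape of the form factor. Suppose that the unsubtracted value $L_F^{(0)}(s_0)$ is prescribed, as happens when a cut-off is fitted in place of a subtraction constant. Exactly one Gaussian $t$ has this value, because $L_t^{(0)}(s_0)$ increases continuously from $-\infty$ to $0$.

**Result 3.** *If $L^{(0)}_F(s_0)=L^{(0)}_t(s_0)$, then $|\Delta^{(0)}_F(s)|\ge|\Delta^{(0)}_t(s)|$ for all real $s<(M+\Lambda_F)^2$. For $s\ne s_0$, equality holds only if $F$ is that Gaussian.*

Take $p=k_0(\alpha,s_0)$ and $u=k_0(\alpha,s)/p$ in Eq. (14). The hypothesis says that $\int\chi p=0$, and the left side of Eq. (14) is then $\Delta_F^{(0)}-\Delta_t^{(0)}$.

By Eq. (7), $u(\alpha)$ is the mean of $e^{(s-s_0)\tau}$ with the weight $e^{s_0\tau}u_0(\alpha,\tau)$. For $\alpha'>\alpha>\tau$,

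$$\frac{u_0(\alpha',\tau)}{u_0(\alpha,\tau)}=\exp\frac{M^2\tau^2(\alpha'-\alpha)}{(\alpha-\tau)(\alpha'-\tau)} .$$

This ratio increases with $\tau$, and for $\alpha\le\tau<\alpha'$ only the weight of $\alpha'$ is nonzero. The normalized weight thus moves to larger $\tau$ as $\alpha$ grows. It follows that $u$ is strictly increasing for $s>s_0$ and strictly decreasing for $s<s_0$.

Hence $\Delta_F^{(0)}-\Delta_t^{(0)}$ has the sign of $s-s_0$, unless $\chi=0$ almost everywhere. Since $\Delta_t^{(0)}$ has the same sign, the result follows.

### B. Eigenphases

We now let each channel have its own class $\mathcal F(t_-^i,t_+^i)$. The kernel $V$ in Eq. (2) may be any real symmetric matrix, for instance one of higher chiral order.

By Result 2 and continuity, at a real energy in the windows each loop equals that of some Gaussian with $t^i\in[t_-^i,t_+^i]$. Any observable at that energy therefore has the same range over all form factors as over this box of Gaussians. For the eigenphases, two corners of the box are enough.

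We first fix their labeling. Let $\rho_i=M_ik_i/(4\pi W)$ in the $n_o$ open channels, where $k_i$ is the momentum, and let $\rho_i=0$ in the closed channels. Define

$$H(\theta)=V^{-1}-{\rm Re}\,G+\rho\cot\theta,\qquad0<\theta<\pi.\tag{16}$$

We take $V$ and the closed-channel block $H_c$ of $H$ to be invertible; the other cases are limits. Let $\rho^{1/2}h\rho^{1/2}$ be the Schur complement of $H_c$ in $V^{-1}-{\rm Re}\,G$. On the open channels,

$$S=1-2i\rho^{1/2}T\rho^{1/2}=\frac{h-i}{h+i},$$

so the eigenvalues of $h$ are $-\cot\delta$, with $\delta$ the eigenphases.

Let $\mathcal N(\theta)$ be the number of nonpositive eigenvalues of $H(\theta)$. By additivity of the inertia, it equals the number of negative eigenvalues of $H_c$ plus the number of eigenphases in $(0,\theta]$. We extend it by $\mathcal N(\theta+\pi)=\mathcal N(\theta)+n_o$ and put

$$\delta_n=\inf\{\theta:\mathcal N(\theta)\ge n\}.$$

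The $\delta_n$ list all eigenphases, including their shifts by multiples of $\pi$, in increasing order.

**Result 4.** *At a real energy in the windows, every $\delta_n$ is largest for the Gaussians $t_+^i$ in the closed channels and $t_-^i$ in the open channels. It is smallest for the opposite choice.*

*If the closed-channel loops are held fixed, in particular if all channels are open, then for every kernel*

$$0\le\delta_n^{(t_-)}-\delta_n^{(F)}\le2\arctan\frac\epsilon2,\qquad\epsilon=\max_{i\ \rm open}\frac{W}{2\pi k_i}\Big[\Delta^{(0)}_{t_+^i}(s)-\Delta^{(0)}_{t_-^i}(s)\Big].\tag{17}$$

*No smaller bound holds for all kernels.*

Raising any ${\rm Re}\,G_i$ lowers $H(\theta)$. It therefore cannot lower $\mathcal N(\theta)$ or raise any $\delta_n$. By Eq. (12), ${\rm Re}\,G_i$ is smallest for $t_+^i$ below threshold and for $t_-^i$ above threshold, and largest for the opposite choice. This proves the first statement.

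For the second, we have $0\le G_i^{(F)}-G_i^{(t_-)}\le\epsilon\rho_i$ in every channel. Hence

$$H^{(t_-)}(\theta)\ge H^{(F)}(\theta)\ge H^{(t_-)}(\theta'),\qquad\cot\theta'=\cot\theta-\epsilon .$$

The largest value of $\theta'-\theta$ is $2\arctan(\epsilon/2)$, which gives Eq. (17). Equality is reached with the Gaussians $t_+^i$ and a diagonal kernel that gives $\cot\delta^{(t_-)}=-\epsilon/2$ in the maximizing channel and small phases in the others.

### C. Poles

Let $T_0$ be the amplitude for the Gaussians $t_-^i$, which is the DIM amplitude if all $t_-^i=0$. Consider a closed disc $|z-z_0|\le r$ of complex energies, on any sheet and inside the windows. Suppose that in this disc

$$T_0=\frac{gg^T}{z-z_0}+T_B(z),$$

with $T_B$ analytic. Let $d_i$ be the maximum over the disc of the right side of Eq. (13), multiplied by $2M_i/16\pi^2$. With $d={\rm diag}(d_i)$, put

$$\zeta=\max_{\rm disc}\|d^{1/2}T_Bd^{1/2}\|,\qquad\eta=\frac{\sum_i|g_i|^2d_i}{1-\zeta}.\tag{18}$$

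**Result 5.** *If $\zeta<1$ and $\eta<r$, then for every choice of form factors in the classes the amplitude has exactly one pole in the disc. It lies within $\eta$ of $z_0$.*

With $\delta G=G^{(F)}-G^{(t_-)}$, the amplitude obeys $T=T_0+T_0\,\delta G\,T$. The standard two-potential formula gives

$$T=(1-T_B\delta G)^{-1}T_B+\frac{\tilde g\tilde g^T}{z-z_0-\Sigma(z)},\qquad\tilde g=(1-T_B\delta G)^{-1}g,\qquad\Sigma=g^T\delta G\,\tilde g .$$

By Eq. (13), $\delta G=d^{1/2}\,\Xi\,d^{1/2}$ with $\|\Xi\|\le1$. The inverse is therefore analytic in the disc, $\tilde g\neq0$, and $|\Sigma|\le\eta$. Rouché's theorem gives exactly one zero of $z-z_0-\Sigma$, and this zero satisfies $|z-z_0|\le\eta$. A single calculation of $T_0$ thus controls the pole for all form factors at once.

### D. The $S=-1$ sector

The upper bound has an elementary form. Put $\Lambda_*^2=m^2+2/t_+$ and $\psi=\Lambda_*^2/(1-x)+M^2/x$. The inequality $(1-e^{-y})/y\le1/(1+y/2)$, valid for $y>-2$, gives

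$$\Delta_{t_+}^{(0)\prime}\le2\int_0^1\frac{dx}{\psi-s}.$$

We have $\psi\ge(M+\Lambda_*)^2$ and, by convexity, $1/\psi\le x(1-x)[x/\Lambda_*^2+(1-x)/M^2]$. For $s$ in the window with $0\le s<(M+\Lambda_*)^2$, this yields

$$0\le\Delta_F^{(0)\prime}(s)\le\frac16\,\frac{\Lambda_*^{-2}+M^{-2}}{1-s/(M+\Lambda_*)^2}.\tag{19}$$

We apply this to the $I=0$ channels with $\omega=\max(m,\,1.45\ {\rm GeV}-M)$. We admit every form factor that is no larger at $\omega^2$ than the dipole with $\Lambda=1$ GeV. Both form factors of Ref. [4] are included. For this class $t_+\le2/(\Lambda^2-\omega^2)$, so we may use $\Lambda_*^2=\Lambda^2-\omega^2+m^2$. Table I lists the outcome.

TABLE I. The bound (19) at $s=(M+\omega)^2$, and the resulting range of the shift of the subtraction constant for $1.40\le W\le1.45$ GeV, rounded outward. The masses of $N,\Sigma,\Lambda,\Xi,\pi,K,\eta$ are 939, 1193, 1116, 1318, 138, 496 and 548 MeV.

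| | $\bar KN$ | $\pi\Sigma$ | $\eta\Lambda$ | $K\Xi$ |
|---|---|---|---|---|
| bound on $\Delta^{(0)\prime}$ (GeV$^{-2}$) | 0.83 | 0.53 | 0.79 | 0.68 |
| range of $\Delta^{(0)}$ | $[-0.09,\,0.04]$ | $[0,\,0.18]$ | $[-0.64,\,0]$ | $[-0.91,\,0]$ |

For example, at $W=1.43$ GeV the $\pi\Sigma$ channel has $\epsilon<0.19$. Changing its form factor within the class moves the $\pi\Sigma$ phase shift by less than $11^\circ$, whatever the kernel.

## IV. ANALYTIC RESULTS FOR THE OFF-SHELL AMPLITUDES

We now keep the full momentum dependence of the kernel (1) in the four-dimensional BS equation. This requires finite tadpoles. Below, $A$, $M$, $J$ and $X=\not\! P-M$ are diagonal matrices in channel space, and the bare coupling $c$ is any real symmetric matrix. The algebraic solution is due to Refs. [9, 12]. We recall it in the form that we need.

We expand the vertices in the basis $(1,\ \not\! q-X)$. The second element is minus the inverse baryon propagator, and it vanishes on an external spinor. The term odd in $q$ drops out of the tadpole integral, so the kernel and the loop become

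$$\mathcal V=-\begin{pmatrix}Xc+cX&c\\c&0\end{pmatrix},\qquad\mathcal I=\begin{pmatrix}J&-A\\-A&AX\end{pmatrix}.\tag{20}$$

The on-shell amplitude $T$ is the upper left block of the solution of $\mathcal T=\mathcal V+\mathcal V\mathcal I\mathcal T$. Its $s$-wave part follows from $\not\! P\to W$, apart from spinor normalizations [9].

Summing the tadpoles first gives $T=U+UJT$. Here $U$ and an auxiliary matrix $Y$ form the first column of the solution at $J=0$:

$$Y=-c(1-AY),\qquad U=-(Xc+cX)(1-AY)+cAU-cAXY .$$

We take $1-Ac$ to be invertible, so that $U$ is finite, and put $Z=(1-Ac)^{-1}$. Then $Y=-cZ$ and $1-AY=Z$, so that

$$U=-Z^T(Xc+cX-cAXc)\,Z=XA^{-1}-Z^TXA^{-1}Z .$$

In terms of the real symmetric matrix $B=(1-A^{1/2}cA^{1/2})^{-1}$, this reads

$$U=A^{-1/2}\,(X-BXB)\,A^{-1/2}.\tag{21}$$

The kernel $U$ is linear in the energy. We define the renormalized coupling by $dU/dW=-2c_R$, that is,

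$$1+2A^{1/2}c_RA^{1/2}=B^2.\tag{22}$$

**Result 6.** *(a) The effective kernel is exactly*

$$U=-(Xc_R+c_RX)+E,\qquad E=-\tfrac12A^{-1/2}\,[B,[B,M]]\,A^{-1/2}.\tag{23}$$

*The remainder $E$ is independent of the energy and vanishes for equal baryon masses.*

*(b) A prescribed $c_R$ can be obtained from some bare coupling if and only if $1+2A^{1/2}c_RA^{1/2}$ is positive definite.*

*(c) If $\Lambda_F$ is finite, the loop $J$ is singular at $W=M+\Lambda_F$. The off-shell solution thus keeps the unphysical singularity.*

For (a), Eq. (22) gives

$$-(Xc_R+c_RX)=A^{-1/2}\big[X-\tfrac12(B^2X+XB^2)\big]A^{-1/2}.$$

Subtracting this from Eq. (21) leaves $\frac12A^{-1/2}[B,[B,X]]A^{-1/2}$, and $[B,X]=-[B,M]$.

For (b), the matrix $B$ is symmetric and invertible, so $B^2>0$. Conversely, we take for $B$ the positive square root of Eq. (22) and set $c=A^{-1/2}(1-B^{-1})A^{-1/2}$.

For (c), note that, up to a term linear in $W$,

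$$16\pi^2\,(J_F-J_{\rm DIM})=M\Delta_F^{(0)}(W^2)+W\Delta_F^{(1)}(W^2).\tag{24}$$

Expand about a point slightly below $M+\Lambda_F$. By Result 1, both terms have nonnegative Taylor coefficients. If their sum were regular at $M+\Lambda_F$, its series would converge beyond that point. The series of the first term would then do so too, which contradicts Result 1.

Both terms in Eq. (24) obey Result 2, so the bounds on the loop also apply without the on-shell approximation.

### A. A lower bound on the regularization dependence

Consider the flavor-symmetric chiral limit, $m=0$. There $E=0$, and $J$ is finite at $W=M$, so

$$T=-2c_R(W-M)+O\big((W-M)^2\big).$$

The WT low-energy theorem is therefore the condition $c_R=C/4f^2$, with the physical decay constant. The excluded case $Ac=1$ gives $T=-1/J$, which does not even vanish at $W=M$.

In the 27-plet one has $C=-2$, and Result 6(b) becomes $A<f^2$. Since Eq. (6) gives $16\pi^2A=\int d\nu/t$ for $m=0$, we obtain the following.

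**Result 7.** *In the chiral limit, the BS amplitude can satisfy the WT theorem in the 27-plet if and only if*

$$\int\frac{d\nu(t)}{t}<(4\pi f)^2.\tag{25}$$

*For a multipole this is $\Lambda^2<(n-1)(4\pi f)^2$. Every form factor that satisfies Eq. (25) has*

$$\Delta_F'(s)\ge\Delta'_{t_*}(s),\qquad t_*=\frac{1}{(4\pi f)^2},\tag{26}$$

*for all real $s<(M+\Lambda_F)^2$, and this bound is optimal. In particular,*

$$\Delta_F^{(0)\prime}(M^2)\ge\frac1{3(4\pi f)^2+\frac95M^2}.\tag{27}$$

Eq. (25) says that $A_F<A_{t_*}$, so Eq. (26) follows from Eq. (15). The Gaussians with $t$ slightly above $t_*$ come arbitrarily close to it.

For Eq. (27), use $\Phi=M^2(1-x)^2/x$ and $1-e^{-y}\ge y/(1+y)$. The Cauchy-Schwarz inequality then gives

$$\Delta_t^{(0)\prime}\ge\int_0^1\frac{(1-x)\,dx}{1/t+\Phi}\ge\frac{\big[\int_0^1x(1-x)\,dx\big]^2}{\int_0^1x^2(1-x)(1/t+\Phi)\,dx}=\frac{1/36}{1/(12t)+M^2/20}.$$

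For $f=93$ MeV and $M=939$ MeV, the right side of Eq. (27) exceeds $0.17\ {\rm GeV}^{-2}$.

This difference from the DIM cannot be removed by other subtraction constants. They change Eq. (24) only by a term linear in $W$, whereas its second derivative with respect to $W$ is at least $2M\Delta_F^{(0)\prime}$.

The restriction (25) is a relativistic chiral analogue of the Wigner bound for contact interactions [17]. It states exactly when the violation of the low-energy theorem noted in Ref. [12] can be repaired by the bare coupling.

### B. The $\bar KN$-$\pi\Sigma$ system

For physical masses, we assign one form factor to each meson and require $c_R=C/4f^2$ in all sectors. The channels $KN$ with $I=1$ and $\pi\Sigma$ with $I=2$ are uncoupled and have $C=-2$. Result 6(b) therefore forces $A_K<f^2$ and $A_\pi<f^2$.

Consider the two-channel $I=0$ model, with channels $1=\bar KN$ and $2=\pi\Sigma$. It has $C_{11}=3$, $C_{22}=4$ and $C_{12}=-\sqrt{3/2}$. We take the positive root $B$, which is the one connected to perturbation theory.

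Write $b=A^{1/2}c_RA^{1/2}$, $\mu=M_1-M_2$ and $B=B_0+B_1\sigma_1+B_3\sigma_3$, with Pauli matrices $\sigma_k$. Then

$$[B,[B,M]]=2\mu B_1(B_1\sigma_3-B_3\sigma_1),\qquad B_0B_1=b_{12},\qquad B_0B_3=\tfrac12(b_{11}-b_{22}).$$

Inserting these in Eq. (23) gives

$$E_{11}=-\frac{\mu A_2c_{R,12}^2}{B_0^2},\qquad E_{22}=\frac{\mu A_1c_{R,12}^2}{B_0^2},\qquad E_{12}=\frac{\mu\,c_{R,12}(b_{11}-b_{22})}{2B_0^2}.$$

Since $c_R>0$, we have $\det B\ge1$. From $4B_0^2={\rm tr}\,B^2+2\det B$ it follows that $B_0^2\ge1+(b_{11}+b_{22})/2$. The tadpole bounds give $b_{11}\le3/4$ and $b_{22}\le1$. Hence, for every admissible pair of form factors,

$$4f^2|E_{11}|\le\frac{|\mu|}4,\qquad4f^2|E_{22}|\le\frac{3|\mu|}{11},\qquad4f^2|E_{12}|\le\frac{|\mu|}{\sqrt6}.\tag{28}$$

With $|\mu|=254$ MeV, these amount to at most 2.3%, 3.9% and 12% of the corresponding WT elements at $W=1.42$ GeV. This is an exact counterpart, valid for all shapes, of the absorption of off-shell effects observed numerically in Ref. [13].

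## V. DISCUSSION AND SUMMARY

We have determined the regularization dependence of the chiral unitary model for all completely monotone covariant form factors. Two numbers, the tadpole and one timelike value, place the subtracted loop between those of two Gaussians. Two calculations then give the exact range of the eigenphases at a given energy, for any kernel. At a fixed threshold value, the Gaussian is the form factor closest to the DIM.

The unphysical singularity found in Ref. [4] comes from the singularity of the form factor, and solving the BS equation off shell does not remove it. It is absent exactly for entire form factors. This does not extend the useful energy range without limit, since the Gaussian loop grows rapidly at high energies.

For the WT kernel, the off-shell vertices only renormalize the coupling and add a constant proportional to the baryon mass splittings. The low-energy theorem limits the tadpole to $f^2$. In the off-shell theory the regularization dependence is therefore bounded from below as well as from above. Removing the remainder requires interactions of higher chiral order.

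Several points lie outside the present work. Form factors that are not completely monotone, and three-momentum regulators, are not covered by Results 1–3. Section IV treats only the WT kernel. The pole enclosure of Result 5 is not claimed to be optimal, and we have not evaluated its input $\zeta$ for a fitted amplitude. That evaluation would turn it into a numerical error bar for the two $\Lambda(1405)$ poles, valid for the whole family of form factors.
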